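\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[plainpages,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}

\numberwithin{equation}{section}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[A short proof of the Torelli property]
{A short proof of the Torelli property for projective hypersurfaces with small Tjurina number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A. Dimca proved that a projective hypersurface with isolated singularities and small Tjurina number is determined by its sheaf of logarithmic vector fields, unless it is of Sebastiani-Thom type. We give a short proof, based on the remark that an isomorphism between two such sheaves is given by a constant matrix. In $\PP^n$ with $n\geq 3$, the proof applies to every normal hypersurface of degree $N$ whose points have multiplicity at most $N-2$. Dimca's lower bound for the degree of an essential Jacobian syzygy is no longer needed, but we prove it directly as well.
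\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq 2$, and write $X=\PP^n$ and $S=\C[x_0,\dots,x_n]=\oplus_kS_k$. Consider a reduced hypersurface $V:f=0$ of degree $N$ in $X$. The partial derivatives $f_0,\dots,f_n$ of $f$ generate the Jacobian ideal $J_f$, which defines the singular subscheme $Y$ of $V$. This subscheme has codimension at least two in $X$. When it is finite, its length is the total Tjurina number $\tau(V)$. The sheaf $T\langle V\rangle$ of logarithmic vector fields along $V$ is the kernel in the exact sequence
\begin{equation}\label{es}
0\longrightarrow T\langle V\rangle\longrightarrow \OO_X(1)^{n+1}
\xrightarrow{\ (f_0,\dots,f_n)\ }\I_Y(N)\longrightarrow 0 .
\end{equation}
The question whether this sheaf determines $V$ goes back to the work of I. Dolgachev and M. Kapranov on hyperplane arrangements \cite{DK}.

\begin{definition}
We call $V$ \emph{DK-Torelli} if the only reduced hypersurface $W\subset X$ with $T\langle W\rangle\simeq T\langle V\rangle$ is $V$ itself. We say that $V$ is \emph{of Sebastiani-Thom type} if, after a linear change of coordinates,
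$$f=f'(x_0,\dots,x_r)+f''(x_{r+1},\dots,x_n)\quad\text{with } 0\leq r<n.$$
\end{definition}

K. Ueda and M. Yoshinaga \cite{UY} showed that a smooth hypersurface is DK-Torelli unless it is of Sebastiani-Thom type, and A. Dimca and E. Sernesi \cite{DS} treated plane curves with few nodes and cusps. Our main purpose is to give a simple proof of the following result of A. Dimca, see \cite[Theorem 1.5]{D2}.

\begin{thm}\label{thmA}
Suppose that $V\subset\PP^n$ has degree $N\geq 4$, that its singularities are isolated, and that
$$\tau(V)\leq \frac{(n-1)(N-4)}{2}+1.$$
Then $V$ is DK-Torelli or of Sebastiani-Thom type.
\end{thm}

The proof in \cite{D2} recovers $J_f$ by restricting $T\langle V\rangle$ to all hypersurfaces of degree $N-1$ and detecting a jump in cohomology, in the spirit of \cite{UY}. It needs the description of $H^1_*(T\langle V\rangle)$ in terms of the saturation of $J_f$, two coprime forms of low degree in this saturation, and a lower bound for the degrees of the Jacobian syzygies, which comes from the Cayley-Bacharach theorem through \cite{D1}. A theorem of Zhenjian Wang \cite{W} then recovers $f$ from $J_f$. The same method is used in \cite{D3}, where an inequality of du Plessis and Wall allows larger values of $\tau(V)$, and by D. Faenzi and S. Marchesi \cite{FM}, who allow non-isolated singularities and take the syzygy bound and the two coprime forms as hypotheses.

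We replace this whole reconstruction of $J_f$ by one observation. The group $\Ext^1(\I_Y(N),\OO_X(1))$ vanishes, so an isomorphism $T\langle V\rangle\simeq T\langle W\rangle$ extends to the middle term of \eqref{es}, where it is a constant matrix. For $n\geq 3$ the vanishing holds for dimension reasons, whatever the value of $\tau(V)$. Hence the argument gives the following stronger result.

\begin{thm}\label{thmB}
Let $V\subset\PP^n$ be a reduced hypersurface of degree $N\geq 3$ with no point of multiplicity $\geq N-1$. Suppose that either
\begin{enumerate}
\item[(a)] $n\geq 3$ and $\dim Y\leq n-3$, that is, $V$ is normal; or
\item[(b)] $n=2$ and $\tau(V)\leq N-3$.
\end{enumerate}
Then $V$ is DK-Torelli if and only if it is not of Sebastiani-Thom type.
\end{thm}

Theorems \ref{thmA} and \ref{thmB} are proved in Sections \ref{sec2} and \ref{sec3}, using only standard facts on the cohomology of $\PP^n$. Lifting an isomorphism of sheaves to their resolutions is a familiar device, see for instance \cite{DK} for Steiner bundles and \cite{A} for arrangements of quadrics. The last step, which looks at the Jordan form of the matrix, is Wang's argument from \cite{W}. It takes a few lines and is given in full.

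Although the syzygy bound of \cite{D2} plays no role in this proof, it has its own interest, and in Section \ref{sec4} we prove it directly. Let $f_0,\dots,f_n$ now be any forms of degree $e>0$. A relation $\sum_ja_jf_j=0$ with $a_j\in S_m$ is called \emph{essential of degree $m$} if it is not an $S$-linear combination of the Koszul relations $f_i\cdot f_j-f_j\cdot f_i=0$. The next statement contains Theorems 1.1, 1.2 and 2.4 of \cite{D2}.

\begin{thm}\label{thmC}
Let $f_0,\dots,f_n\in S_e$, with $f_1,\dots,f_n$ a regular sequence, and let $Y\subset\PP^n$ be the finite scheme defined by $J=(f_0,\dots,f_n)$. For $p\in Y$, let $o_p$ be the least integer such that the $o_p$-th power of the maximal ideal of $\OO_{Y,p}$ is zero. Then the degree $m$ of any essential relation satisfies
$$m>n(e-1)-\sum_{p\in Y}o_p .$$
In particular, if $V:f=0$ has degree $N\geq 2$ and isolated singularities, any essential relation among the partial derivatives of $f$ has degree $m>n(N-2)-\tau(V)$.
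\end{thm}

\section{Isomorphisms of logarithmic sheaves and constant matrices}\label{sec2}

In this section $V:f=0$ satisfies the hypotheses of Theorem \ref{thmB}. For $v\in\C^{n+1}$ we set $\p_v=\sum_jv_j\,\p/\p x_j$. One has
\begin{equation}\label{mult}
\p_u^2f\neq 0\quad\text{for every nonzero } u\in\C^{n+1}.
\end{equation}
Indeed, choose coordinates with $u=(1,0,\dots,0)$. If $\p_u^2f=0$, then $f$ has degree at most one in $x_0$, so $(1:0:\dots:0)$ is a point of multiplicity $\geq N-1$.

\begin{lem}\label{lem1}
Every morphism $T\langle V\rangle\to\OO_X(1)$ extends to $\OO_X(1)^{n+1}$.
\end{lem}

\proof
By \eqref{es}, it suffices to show that $\Ext^1(\I_Y(N),\OO_X(1))=0$. Serre duality on $\PP^n$ says that $\Ext^1(\mathcal F,\OO_X(-n-1))$ is dual to $H^{n-1}(X,\mathcal F)$ for any coherent sheaf $\mathcal F$, see \cite[Theorem III.7.1]{H}. So our group is dual to $H^{n-1}(X,\I_Y(k))$, where $k=N-n-2$. Since $H^{n-1}(X,\OO_X(k))=0$, the latter is the cokernel of the restriction map
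\begin{equation}\label{res}
H^{n-2}(X,\OO_X(k))\longrightarrow H^{n-2}(Y,\OO_Y(k)).
\end{equation}
In case (a) the target is zero, because $\dim Y<n-2$.

In case (b) we may assume $Y\neq\emptyset$. Choose an affine chart containing $Y$, and let $E_j$ be the image of the polynomials of degree $\leq j$ in the $\tau(V)$-dimensional algebra $H^0(Y,\OO_Y)$. The image of \eqref{res} is identified with $E_k$. If $E_j=E_{j+1}$, then $E_j$ is an ideal containing $1$, hence the whole algebra. Thus $\dim E_j\geq\min(j+1,\tau(V))$ for all $j\geq 0$. As $k+1=N-3\geq\tau(V)$, the map \eqref{res} is onto.
\endproof

\begin{lem}\label{lem2}
Let $W:g=0$ be any reduced hypersurface with $T\langle W\rangle\simeq T\langle V\rangle$. Then there is a linear map $B:\C^{n+1}\to\C^{n+1}$ such that
$$\p_vg=\p_{Bv}f\quad\text{for all } v\in\C^{n+1}.$$
\end{lem}

\proof
The sequence \eqref{es} gives $c_1(T\langle V\rangle)=n+1-N$, and similarly for $W$, so $g$ has degree $N$. By Lemma \ref{lem1}, the composition
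$$T\langle V\rangle\simeq T\langle W\rangle\subset\OO_X(1)^{n+1}$$
extends to an endomorphism of $\OO_X(1)^{n+1}$, that is, to a constant matrix $A\neq 0$. Passing to the quotients in the sequences \eqref{es} for $V$ and $W$, this matrix induces a morphism $\I_Y(N)\to\OO_X(N)$. On $X\setminus Y$ this morphism is multiplication by a regular function, which is a constant $c$ since $Y$ has codimension at least two. In other words,
$$\p_{Av}g=c\,\p_vf\quad\text{for all } v\in\C^{n+1}.$$
The map $v\mapsto\p_vf$ is injective by \eqref{mult}. Its kernel is $H^0(X,T\langle V\rangle(-1))$, which is isomorphic to $H^0(X,T\langle W\rangle(-1))$, so $v\mapsto\p_vg$ is injective too. Since $A\neq0$, we get $c\neq 0$. Hence $Av=0$ forces $v=0$, and we can take $B=cA^{-1}$.
\endproof

\section{The DK-Torelli property}\label{sec3}

First we give {\bf the proof of Theorem \ref{thmB}}. Let $W:g=0$ and $B$ be as in Lemma \ref{lem2}. The equality $\p_u\p_vg=\p_v\p_ug$ reads
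\begin{equation}\label{sym}
\p_u\p_{Bv}f=\p_v\p_{Bu}f\quad\text{for all } u,v\in\C^{n+1}.
\end{equation}
If $B$ were not diagonalizable, there would be a scalar $\lambda$ and vectors $u\neq0$ and $v$ with $Bu=\lambda u$ and $Bv=\lambda v+u$. Then \eqref{sym} would give $\p_u^2f=0$, contrary to \eqref{mult}. So we can choose coordinates in which $B$ is diagonal, with entries $\lambda_0,\dots,\lambda_n$, and we get
$$g_j=\lambda_jf_j\quad\text{and}\quad(\lambda_i-\lambda_j)\frac{\p^2f}{\p x_i\p x_j}=0\quad\text{for all } i,j.$$
If all the $\lambda_j$ are equal, then $g=\lambda_0f$ and $W=V$. Otherwise, number the coordinates so that $\lambda_j=\lambda_0$ exactly for $j\leq r$, where $r<n$. Then no monomial of $f$ is divisible by $x_ix_j$ with $i\leq r<j$, and $V$ is of Sebastiani-Thom type.

The converse is the usual remark, see \cite{UY}. If $f=f'+f''$ is a Sebastiani-Thom decomposition, both terms are nonzero by \eqref{mult}. The form $g=f'+2f''$ is not proportional to $f$, and it is reduced, being obtained from $f$ by rescaling variables. So it defines a hypersurface $W\neq V$. Dividing the last $n-r$ components in $\OO_X(1)^{n+1}$ by $2$ maps $T\langle V\rangle$ isomorphically onto $T\langle W\rangle$. \qed

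\medskip

Next we give {\bf the proof of Theorem \ref{thmA}}. Since $N\geq4$ and $n\geq 2$, the hypothesis implies
\begin{equation}\label{weak}
\tau(V)\leq(n-1)(N-3).
\end{equation}
Thus (b) holds if $n=2$, while (a) holds if $n\geq3$ because $Y$ is finite. Suppose that $p\in V$ has multiplicity $\geq N-1$. Then all the $f_j$ vanish to order at least $N-2$ at $p$, so the monomials of degree $\leq N-3$ in local coordinates centered at $p$ are linearly independent in $\OO_{Y,p}$. Therefore
\begin{equation}\label{big}
\tau(V)\geq\binom{N-3+n}{n}\geq n(N-3)+1,
\end{equation}
where the last term counts $1$ and the powers of a single coordinate. This contradicts \eqref{weak}. Hence there is no such point, and Theorem \ref{thmB} applies. \qed

\begin{rk}
By \eqref{big}, the conclusion of Theorem \ref{thmA} holds as soon as
$$\tau(V)\leq N-3\ \text{ for } n=2,\qquad \tau(V)<\binom{N-3+n}{n}\ \text{ for } n\geq3.$$
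This also contains the improvement of Theorem \ref{thmA} obtained in \cite{D3}, where the hypothesis is $\tau(V)<\binom{q+n-1}{n-1}$ with $q=\lfloor (N-2)/2\rfloor$. Indeed, this last binomial coefficient counts the monomials of degree $q$ in $n$ variables, and $q\leq N-3$. For surfaces of degree $10$ in $\PP^3$, the largest Tjurina number allowed is $7$ in \cite{D2}, $14$ in \cite{D3}, and $119$ here.
\end{rk}

\begin{ex}
For $n\geq3$, a singular nodal hypersurface $V$ of degree $N\geq4$ is DK-Torelli, however many nodes it has. By Theorem \ref{thmB}, we only have to exclude a decomposition $f=f'+f''$. If $(a:b)$ is a singular point of such a sum, with for instance $a\neq0$, then $(a:0)$ is singular too. The quadratic part of the local equation at this point does not involve the local coordinate $x_n$, so the point is not a node.
\end{ex}

\section{The bound on the degree of an essential syzygy}\label{sec4}

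Here we give {\bf the proof of Theorem \ref{thmC}}, which is independent of the previous sections. We use the following classical fact, due to Macaulay and visible on the last term of the Koszul resolution. If a polynomial ring in $n$ variables is divided by a regular sequence of $n$ forms of degree $e$, then the socle of the quotient, i.e. the annihilator of its maximal ideal, is concentrated in degree $n(e-1)$. This fact also underlies the Cayley-Bacharach theorem, see \cite{EGH}. Applying it directly avoids both the duality formula of \cite{D1} and the interpolation lemmas of \cite{D2}.

The ring $R=S/(f_1,\dots,f_n)$ is Cohen-Macaulay of dimension one. Choose a linear form $\ell$ vanishing at none of the common zeros of $f_1,\dots,f_n$ in $\PP^n$. Then $\ell$ is a nonzerodivisor on $R$, and the socle of $R/\ell R$ lies in degree $n(e-1)$.

Let $\sum_ja_jf_j=0$ be an essential relation of degree $m$. Then $a_0\neq 0$ in $R$. Otherwise we could make $a_0=0$ by subtracting Koszul relations, and all relations among the terms of the regular sequence $f_1,\dots,f_n$ are combinations of Koszul relations. Write $a_0=\ell^ta$ in $R$, with $a$ homogeneous and $a\notin\ell R$. Since $Ja_0=0$ in $R$, we have $Ja=0$.

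For $p\in Y$, let $P_p\subset S$ be the homogeneous ideal of the point $p$, and set
$$Q=\prod_{p\in Y}P_p^{\,o_p},\qquad \sigma=\sum_{p\in Y}o_p .$$
By the definition of $o_p$, the ideal sheaf of $Q$ is contained in $\I_Y$. Hence $\ell^kQ\subset J$ for $k$ large, and so $Qa=0$. As $\ell(p)\neq0$, each ideal $P_p+(\ell)$ equals $\m=(x_0,\dots,x_n)$. Therefore $\m^\sigma$ kills the nonzero class $\bar a\in R/\ell R$. Take a monomial $h$ of largest degree with $h\bar a\neq0$. Then $\deg h<\sigma$ and $h\bar a$ belongs to the socle, so
$$n(e-1)=\deg h+\deg a<\sigma+m .$$
This is the first claim.

If $V:f=0$ has isolated singularities, then $J_f$ has height at least $n$, so $f_1,\dots,f_n$ is a regular sequence after a general linear change of coordinates. Such a change preserves the module of Koszul relations. The second claim follows by taking $e=N-1$ and noting that $o_p\leq\dim_\C\OO_{Y,p}$, whence $\sigma\leq\tau(V)$. \qed

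\end{document}
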